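\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\B{\mathcal{B}}
\def\pslc{\mathrm{PSL}(2,\mathbb{C})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\tr}{tr}

\title{Dynamics on the relative $\pslc$-character variety of a $3$-manifold with compressible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\centering
\begin{minipage}{0.75\textwidth}
Let $M$ be a compact hyperbolizable $3$-manifold with compressible boundary, other than a solid torus. Toroidal boundary components are allowed. We construct a domain of discontinuity for $\out(\pi_1(M))$ in the relative $\pslc$-character variety that is strictly larger than the interior of the deformation space $AH(M)$. It contains every point of $AH(M)$ that lies in any domain of discontinuity. If $\pi_1(M)$ has at least three free factors, no domain of discontinuity contains a point of its boundary.
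\end{minipage}
\end{abstract}

This paper concerns the action of $\out(\pi_1(M))$ on $\pslc$-characters when $M$ is a hyperbolizable $3$-manifold whose boundary compresses. For every such $M$ other than the solid torus we find a domain of discontinuity that reaches beyond the interior of the deformation space, and we show that no other domain reaches more of the deformation space.

The subject goes back to Fricke's theorem that the mapping class group acts properly discontinuously on Teichm\"uller space. One asks how far into a character variety such behavior persists; see \cite{survey,cms} for surveys. By a \emph{domain of discontinuity} we mean an open invariant set on which the action is properly discontinuous.

Let $\Gamma=\pi_1(M)$. A nontrivial element of $\Gamma$ is \emph{toral} if it lies in a subgroup isomorphic to $\Z^2$. Let $\Hom_T(\Gamma)$ be the set of representations into $\pslc$ that send each toral element to a parabolic or to the identity. The \emph{relative character variety} is
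$$\X_T(M)=\Hom_T(\Gamma)/\!\!/\pslc .$$
If $\partial M$ contains no torus, this is the whole character variety. It contains the space $AH(M)$ of classes of discrete faithful representations, and $\out(\Gamma)$ acts on it by precomposition.

Lee \cite{lee} treated nontrivial compression bodies without toroidal boundary components. She showed that the separable-stable representations form a domain of discontinuity $\mathcal{SS}(M)$ that contains the interior of $AH(M)$ and meets $\partial AH(M)$. We remove both restrictions on $M$ and show that the resulting domain is optimal in several senses. Call $M$ \emph{small} if $\Gamma$ has the form $G_1*G_2$ or $G_1*\Z$ with the $G_i$ freely indecomposable and not cyclic, and \emph{large} otherwise.

\begin{theorem}\label{main}
Let $M$ be a compact, orientable, hyperbolizable $3$-manifold with compressible boundary, other than the solid torus. There is a domain of discontinuity $\B(M)\subset\X_T(M)$ for $\out(\pi_1(M))$ with the following properties.
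\begin{enumerate}
\item[(a)] $\B(M)$ contains the interior of $AH(M)$ and points of $\partial AH(M)$.
\item[(b)] Every point of $AH(M)$ that lies in some domain of discontinuity lies in $\B(M)$.
\end{enumerate}
If $M$ is large, then moreover:
\begin{enumerate}
\item[(c)] No domain of discontinuity contains a boundary point of $\B(M)$.
\item[(d)] Every representation, faithful or not, whose image is a non-elementary geometrically finite Kleinian group and whose character lies in some domain of discontinuity, lies in $\B(M)$.
\end{enumerate}
\end{theorem}

The set $\B(M)$ is explicit; see Definition \ref{defB}. For large $M$ it is given by conditions on translation lengths of separable elements, modeled on those of Bowditch \cite{bow}. For a large compression body without tori it equals $\mathcal{SS}(M)$, so (b), (c) and (d) apply to Lee's domain.

The relative variety cannot be avoided. If a compression body has a toroidal boundary component, then $\Z^2$ is a free factor of $\Gamma$. Representations that send some basis element of $\Z^2$ to an element of finite order are dense in $\Hom(\Gamma,\pslc)$, and each is fixed by a transvection of $\Z^2$. So the full character variety has no nonempty domain of discontinuity.

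The first domains that reach $\partial AH(M)$ were found by Minsky \cite{min}, for handlebodies. Jeon, Kim, Ohshika and Lecuire \cite{jkol} determined which discrete faithful representations lie in Minsky's domain, and Kim and Lee \cite{kimlee} did the same for $\mathcal{SS}(M)$. For the free group of rank two, the equivalence of Bowditch's conditions with Minsky's stability is due to J.~Lee and Xu \cite{leexu} and to Series \cite{ser}.

Manifolds with incompressible boundary were treated by Canary and Storm \cite{cs}, Canary and Magid \cite{cm}, and Lee \cite{twisted}. Together with their results, Theorem \ref{main} completes the following classification. Let $M$ be compact, orientable and hyperbolizable, with a boundary component of genus at least two. Then some domain of discontinuity in $\X_T(M)$ contains the interior of $AH(M)$ and meets $\partial AH(M)$ if and only if $M$ is not a trivial $I$-bundle over a closed surface.

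The strongest statement one could hope for is that $\B(M)$ contains every domain of discontinuity, at least within the irreducible components of $\X_T(M)$ that meet $AH(M)$. We do not prove this. For large $M$, Theorem \ref{main} leaves open only the possibility of further components that miss the closure of $\B(M)$ and contain none of the representations in (b) or (d).

The paper is organized as follows. Section \ref{prelim} collects background. In Section \ref{stable} we define $\B(M)$ and prove that it is a domain of discontinuity. The main step derives stability from a finiteness condition by shortening graphs, and it takes the place of the Whitehead graphs and Cannon--Thurston maps of \cite{lee}. Our graphs are relatives of the minimal carrier graphs of White \cite{white} and Souto \cite{souto}, and of the Nielsen methods of Kapovich and Weidmann \cite{kw}. In Section \ref{boundary} we find points of $\B(M)$ on $\partial AH(M)$. In Section \ref{other} we prove (b), (c) and (d).

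\section{Preliminaries}\label{prelim}

Throughout, $M$ is as in Theorem \ref{main}.

\subsection{Free factors}

The group $\Gamma$ is torsion-free, with Grushko decomposition
$$\Gamma=G_1*\cdots*G_k*F_m,\qquad n=k+m\ge2 .$$
Each $G_i$ is freely indecomposable, and is either $\Z^2$ or non-abelian. Thus $M$ is large if and only if $n\ge3$ or $\Gamma=F_2$.

By a \emph{factor} we mean a nontrivial free factor of $\Gamma$, possibly $\Gamma$ itself. Factors are malnormal. A non-abelian factor is isomorphic to a non-elementary Kleinian group, so it has trivial center and contains $F_2$. An element is \emph{separable} if it is nontrivial and lies in a proper factor. Toral elements are conjugate into the $G_i$, so they are separable.

Fix a finite generating tuple $S_i$ of each $G_i$. Every factor has a decomposition
$$A=g_1G_{i_1}g_1^{-1}*\cdots*g_pG_{i_p}g_p^{-1}*\langle x_1\rangle*\cdots*\langle x_q\rangle .$$
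We call $(g_1S_{i_1}g_1^{-1},\dots,g_pS_{i_p}g_p^{-1},x_1,\dots,x_q)$ an \emph{adapted tuple} for $A$, of \emph{type} $(i_1,\dots,i_p;q)$. There are finitely many types. Two adapted tuples of the same type are related by an isomorphism of the factors they generate. If $M$ is large, then
\begin{equation}\label{star}
\text{\parbox{0.8\textwidth}{every entry of an adapted tuple, and every product of two entries, is trivial or separable.}}
\end{equation}
Indeed, for $n\ge3$ two terms of the decomposition generate a proper factor, and in $F_2$ the product of the two elements of a basis is primitive.

The next observation is used in \cite{min} and \cite{lee}.

\begin{lemma}\label{twist}
Let $w$ be separable, and suppose that $M$ is large or that $w$ lies in a non-abelian proper factor. If $\rho(w)$ has finite order, then $[\rho]$ has infinite stabilizer in $\out(\Gamma)$.
\end{lemma}

\begin{proof}
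Replace $w$ by a power, so that $\rho(w)=1$. Write $\Gamma=A*B$ with $w\in A$ and $B\ne1$. Unless $\Gamma=F_2$, we may take $A$ non-abelian. The automorphism that is the identity on $A$ and conjugation by $w$ on $B$ fixes $\rho$. No nonzero power of it is inner, because $A$ has trivial centralizer and no nonzero power of $w$ centralizes $B$. If $\Gamma=F_2$ and $B=\langle b\rangle$, use the automorphism that fixes $A$ and sends $b$ to $bw$.
\end{proof}

\subsection{Hyperbolic geometry}

Write $\ell_\rho(g)$ for the translation length of $\rho(g)$. A representation of a factor is \emph{regular} if it is discrete, faithful and geometrically finite, and its parabolic elements are exactly the images of the toral elements. Fix a regular representation $\rho_0$ of $\Gamma$. We use the following results.

\begin{enumerate}
\item[(H1)] The interior of $AH(M)$ consists of the classes of regular representations \cite{mar,sul}.

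\item[(H2)] Suppose that $\rho$ is regular on a factor $A$ and that $\rho_j\to\rho$ in $\Hom_T(A)$. For large $j$ there are $K_j$-bi-Lipschitz homeomorphisms $h_j$ of $\H^3$ conjugating $\rho$ to $\rho_j$, with $K_j\to1$ and $h_j\to\mathrm{id}$ on compact sets. In particular $\rho_j$ is regular. For non-abelian $A$ this is Marden's stability theorem \cite{mar}, with the extension to $\H^3$ from \cite[Appendix B]{mcm}. For $A=\Z^2$, use linear maps of horospheres.

\item[(H3)] Every discrete faithful representation of a factor $A$ is a limit of regular ones. For non-abelian $A$ this is the density theorem \cite{ns,ohs}; otherwise it is clear.

\item[(H4)] If the entries of a tuple in $\pslc$ and their pairwise products have bounded translation lengths, then the tuple moves some point of $\H^3$ a bounded distance \cite{bf}. In particular, a convergent sequence of characters has a subsequence that lifts to a convergent sequence of representations.
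\end{enumerate}

On representations with no fixed point in $\partial\H^3$, the map $\Hom_T(\Gamma)\to\X_T(M)$ is open and its fibers are the conjugacy classes. We also use freely the Morse lemma and the local-to-global principle for quasi-geodesics \cite{cdp}.

\begin{lemma}\label{criterion}
Let $\rho$ be a representation of a non-abelian factor $A$ that sends toral elements to parabolics and all other nontrivial elements to loxodromics. Then $\rho$ is regular if and only if, for each $R$, only finitely many conjugacy classes of non-toral elements of $A$ have $\ell_\rho\le R$.
\end{lemma}

\begin{proof}
The representation is faithful, and its image is non-elementary and has no elliptics, so it is discrete \cite[Section 8.4]{bea}. A geometrically finite manifold has only finitely many closed geodesics of bounded length.

Conversely, the injectivity radius is bounded on the convex core of $\H^3/\rho(A)$, by tameness \cite{ago,cg} and \cite{can}. If $\rho$ is geometrically infinite, the complement of the cusps in the convex core is noncompact. So there are essential loops of bounded length based at points that leave every compact set of this complement. There are finitely many cusps, all of rank two, so only finitely many of these loops are toral. The loops of bounded length in a single loxodromic class stay in a compact set. Hence infinitely many non-toral classes occur.
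\end{proof}

\begin{lemma}\label{tuples}
In a geometrically finite Kleinian group, the $r$-tuples that generate a non-elementary subgroup and move some point a distance at most $R$ fall into finitely many conjugacy classes.
\end{lemma}

\begin{proof}
Projection to the convex hull of the limit set does not increase displacement, so we may take the point in the hull. It is not deep in a cusp, since otherwise the tuple would fix a parabolic point. After conjugation it lies in a fixed compact set, and discreteness finishes the proof.
\end{proof}

\subsubsection{Horoballs and cores}

Let $P\cong\Z^2$ be a maximal abelian subgroup on which $\rho\in\Hom_T(\Gamma)$ is discrete and faithful. Let $H_P$ be the open horoball on whose boundary the shortest translation in $\rho(P)$ has Euclidean length one. Suppose that $\rho$ is discrete and faithful on a factor $A$. By Shimizu's lemma \cite{bea}, the horoballs $H_P$ with $P\subset A$ are disjoint. Hence
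\begin{equation}\label{depth}
\text{an element of $A\setminus P$ moves a point at depth $t$ in $H_P$ by at least $2t$.}
\end{equation}

When $\rho$ is regular on $A$, we define its \emph{core} $C_A$. For $A\cong\Z$ it is the axis, and for $A\cong\Z^2$ it is $\overline{H_A}$. Otherwise it is the smallest closed metric neighborhood of the convex hull of the limit set that contains all $H_P$ with $P\subset A$.

The core is convex, and $A$ acts cocompactly on the complement of the horoballs in it. So there is an $r_0$ such that each point of $C_A$ is moved at most $r_0$ by some nontrivial element of $A$. In the other direction, for each $r$ there is an $r'$ such that
\begin{equation}\label{thin}
\text{\parbox{0.8\textwidth}{a point moved at most $r$ by a nontrivial element of $A$ lies within $r'$ of $C_A$.}}
\end{equation}
This holds because $C_A$ contains all the axes and horoballs, and the translation lengths along the axes and the bounding horospheres are bounded below.

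\section{Separable-stable representations}\label{stable}

If $M$ is small and $\Gamma=G_1*\langle x\rangle$, we put $G_2=xG_1x^{-1}$. Thus two subgroups $G_1$ and $G_2$ are defined for every small $M$.

\begin{definition}\label{defB}
If $M$ is large, $\B(M)$ is the set of classes $[\rho]$ such that
\begin{enumerate}
\item[(B1)] $\rho(w)$ is parabolic for every toral $w$, and loxodromic for every other separable $w$;
\item[(B2)] for each $R$, only finitely many conjugacy classes of non-toral separable elements have $\ell_\rho\le R$.
\end{enumerate}
If $M$ is small, $\B(M)$ is the set of classes $[\rho]$ such that $\rho$ is regular on $G_1$ and on $G_2$, and the limit sets of $\rho(G_1)$ and $\rho(G_2)$ are disjoint.
\end{definition}

This section is devoted to the following statement.

\begin{proposition}\label{domain}
$\B(M)$ is a domain of discontinuity for $\out(\Gamma)$.
\end{proposition}

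Until Section \ref{smallcase} we assume that $M$ is large.

\subsection{Nets}

Let $\rho$ be regular on each $G_i$, and let $A$ be a factor. Consider a simplicial $A$-tree with no inversions, finitely many orbits of edges and trivial edge stabilizers. We require its nontrivial vertex stabilizers to be exactly the conjugates of the $G_i$ that lie in $A$. A vertex $v$ is \emph{special} if its stabilizer $G_v$ is nontrivial, and \emph{ordinary} otherwise.

Replace each special vertex $v$ by the core $C_v=C_{G_v}$, attaching the incident edges equivariantly at points of $C_v$. Call the resulting space $Y$. Choose a $\rho$-equivariant map $f\colon Y\to\H^3$ that is the inclusion on each $C_v$ and sends each edge at constant speed to a geodesic segment, possibly a point. The pair $(Y,f)$ is a \emph{net} for $A$.

The \emph{span} of an edge is the length of its image. We write $|Y|$ for the sum of the spans over the orbits of edges. We give each edge the length $\max\{1,\text{span}\}$. Then $Y$ is a proper CAT$(-1)$ space and $f$ is $1$-Lipschitz. Every nontrivial non-toral element $w\in A$ has an axis $\alpha_w$ in $Y$.

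Two nets $(Y,f)$ and $(Y',f')$ for $A$ are \emph{$K$-equivalent} if there is an equivariant $(K,K)$-quasi-isometry $h\colon Y\to Y'$ with $d(f'h,f)\le K$.

\begin{lemma}\label{nets}
Any two nets for $A$ are $K$-equivalent for some $K$. If $\rho$ is regular on $A$, then $f$ is a quasi-isometric embedding, and $f(Y)$ is at finite Hausdorff distance from $C_A$.
\end{lemma}

\begin{proof}
Define $h$ to be the identity on the cores. Extend it equivariantly over the ordinary vertices, and then over the edges by geodesics. Define a map in the other direction in the same way. There are finitely many orbits of edges, so both maps are Lipschitz, they are coarse inverses, and $d(f'h,f)$ is bounded.

Now let $\rho$ be regular on $A$, and let $Q$ be a closed metric neighborhood of $C_A$ that contains $f(Y)$. The map $f$ matches the horoballs in the cores of $Y$ bijectively and isometrically with the horoballs $H_P$, $P\subset A$. Outside the horoballs, $A$ acts properly and cocompactly on both $Y$ and $Q$. So $f$ is coarsely onto $Q$.

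Consider two points of $Y$ whose images are a bounded distance apart. Either they lie deep in the same horoball, or both lie in a fixed cocompact part of $Y$. In either case they are a bounded distance apart in $Y$. Since $Q$ is convex, $f$ is a quasi-isometry to $Q$.
\end{proof}

\begin{definition}
A representation $\rho$ is \emph{separable-stable} if it is regular on each $G_i$ and, for some net $(Y,f)$ for $\Gamma$, the paths $f(\alpha_w)$ with $w$ separable and non-toral are uniform quasi-geodesics.
\end{definition}

By Lemma \ref{nets} and the Morse lemma, the choice of net does not matter. If there are no tori, $Y$ is equivariantly quasi-isometric to the Cayley graph, and we recover the definition in \cite{lee}.

A separable-stable representation satisfies (B1) and (B2). Indeed, $\ell_\rho(w)$ is at least a fixed multiple of the translation length of $w$ in $Y$. Every axis meets the complement of the horoballs, which is cocompact, so only finitely many non-toral classes have bounded translation length in $Y$. We now prove the converse, in a form that will also serve in Section \ref{other}.

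\subsection{A criterion for stability}

\begin{proposition}\label{key}
Suppose that $\rho$ satisfies the following conditions.
\begin{enumerate}
\item[(S1)] $\rho$ is regular on every proper factor, and $\rho(\Gamma)$ fixes no point of $\partial\H^3$.
\item[(S2)] For each $R$, consider the adapted tuples whose images move some point of $\H^3$ at most $R$. Those that generate proper factors have finitely many images up to conjugacy in $\pslc$. Those that generate $\Gamma$ fall into finitely many conjugacy classes in $\Gamma$.
\end{enumerate}
Then $\rho$ is separable-stable.
\end{proposition}

Assume (S1) and (S2) for the rest of this subsection. Constants may depend on $\rho$. Fix a net $Y_0$ for $\Gamma$.

\begin{lemma}\label{bounded}
For each $s$ there is a $K$ with the following property. Let $(Z,f)$ be a net for a factor $A$, with at most $3n$ orbits of edges, all of length at most $s$.
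\begin{enumerate}
\item If $A=\Gamma$, then $Z$ is $K$-equivalent to $Y_0$.
\item If $A\ne\Gamma$, then $f$ is a $(K,K)$-quasi-isometric embedding. Moreover, a point moved at most $r$ by a nontrivial element of $A$ lies within $r'$ of $f(Z)$, where $r'$ depends only on $r$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $s$. If $A$ is conjugate to some $G_i$, then $Z$ is a bounded neighborhood of one core, and \eqref{thin} gives the claim. Otherwise, repeatedly delete ordinary vertices of valence one together with their edges. This changes $Z$ by a bounded amount, so we may assume that there are no such vertices.

\emph{Step 1: edges are attached at bounded depth.} Suppose that an edge $e$ is attached to $C_v$ at a point $y\in H_P$. Since a special vertex is present, $n\ge3$. In the quotient graph, start along $e$ and continue without backtracking until the path first reaches a special vertex or revisits an ordinary vertex.

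The subgraph traced out carries a factor $B\supset G_v$ with two Grushko terms. So $B$ is proper, and $\rho$ is discrete and faithful on it. There is an element $g\in B\setminus G_v$ that moves $y$ at most $6ns+r_0$. If the lifted path ends at a special vertex $v'$, take a nontrivial element of $G_{v'}$ that moves the endpoint at most $r_0$. Otherwise take the element given by the loop. By \eqref{depth}, the depth of $y$ is bounded.

\emph{Step 2: a bounded adapted tuple.} Fix points $o_i\in C_{G_i}$. Lift a maximal tree of the quotient graph one edge at a time, together with both halves of each remaining edge. At a special vertex $v$, Step 1 lets us write $G_v=g_vG_ig_v^{-1}$ so that the edge by which we arrive is attached a bounded distance from $o_v=\rho(g_v)o_i$. It also lets us lift the other half-edges at $v$ so that they are attached a bounded distance from $o_v$.

The two lifted halves of each remaining edge are paired by an element $x_l\in A$. The group $A$ is the free product of the groups $G_v$ and $\langle x_l\rangle$. We obtain an adapted tuple $\Sigma$ for $A$ and a point $z\in Z$ that $\Sigma$ moves a bounded distance in $Z$. The point $z$ is a bounded distance from the lifted edges and from the points $o_v$.

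\emph{Step 3: comparison with finitely many nets.} By (S2) we may assume that $\Sigma$ belongs to a fixed finite list. If $A=\Gamma$, we do this by translating the chosen lifts. If $A\ne\Gamma$, we apply an isomorphism of factors and an isometry of $\H^3$. These carry cores to cores and do not affect the claim.

If $A$ is not cyclic, then $\rho(A)$ fixes no point of $\partial\H^3$, so the points moved a bounded distance by $\rho(\Sigma)$ form a bounded set. Thus $f(z)$ lies in a fixed compact set. If $A$ is cyclic, the same holds after translating the lifts by an element of $A$.

For each $\Sigma$ on the list, fix a net $Z_\Sigma$ with one orbit $Ao$ of ordinary vertices, an edge from $o$ to each of the cores $C_v$ named by $\Sigma$, and an edge from $o$ to each $x_lo$. Map $Z_\Sigma$ to $Z$ by the identity on the cores and by $o\mapsto z$. Map $Z$ to $Z_\Sigma$ by the identity on the cores, sending the ordinary vertices of the lifted tree to $o$. Extend both maps equivariantly, by geodesics on the edges.

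By Step 2 and the bound on $f(z)$, each edge goes to a path of bounded length. The two maps are inverse to each other, and commute with the maps to $\H^3$, up to bounded error. Hence $Z$ is equivalent to $Z_\Sigma$ with a bounded constant. Now apply Lemma \ref{nets} and \eqref{thin} to the finitely many nets $Z_\Sigma$.
\end{proof}

A \emph{marked net} is a net for $\Gamma$ with no ordinary vertex of valence one, together with one orbit of ordinary vertices of valence two, called the \emph{cuts}. The \emph{pieces} are the closures of the components of the complement of the cuts. The pieces and cuts are the vertices and edges of a nontrivial free splitting of $\Gamma$, so the stabilizer of a piece is a proper factor.

A \emph{competitor} of a marked net is a marked net that defines the same splitting and sends corresponding cuts to the same points of $\H^3$. A marked net $Y$ is \emph{efficient} if $|Y|\le|Y'|+1$ for every competitor $Y'$.

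\begin{lemma}\label{pieces}
There is a $K$ such that, for every efficient marked net with at most $3n$ orbits of edges, $f$ is a $(K,K)$-quasi-isometric embedding on each piece.
\end{lemma}

\begin{proof}
If not, take a sequence of such nets $Y_j$ for which the best constant tends to infinity. After passing to a subsequence, there are $s$ and $L_j\to\infty$ such that each edge of $Y_j$ is either \emph{short}, of length at most $s$, or \emph{long}, of length at least $L_j$. Below, ``bounded'' means independently of $j$.

Fix a piece. Its \emph{clusters} are the components that remain when the interiors of the long edges are removed. A cluster $Z$ with trivial stabilizer has bounded diameter. Any other cluster is a net for a proper factor, and Lemma \ref{bounded}(2) applies to it. In both cases $f|_Z$ is a uniform quasi-isometric embedding. We make two claims.

(i) \emph{If a long edge $e$ of the piece starts at $z\in Z$, and $y\in e$, then}
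$$d(f(y),f(Z))\ge d(y,z)-s-1.$$
If $z$ is a cut, then $Z=\{z\}$ and this is clear. Otherwise, every point of $Z$ is within $s$ of a point $z'\in Z$ that lies in a core or is an ordinary vertex other than a cut. Equivariantly detach $e$ from $z$, attach it at $z'$, straighten it, and delete any ordinary vertices of valence one. The result is a competitor. Its total span is smaller by at least $d(y,z)-d(f(y),f(z'))$. By efficiency this quantity is at most $1$, which proves (i).

(ii) \emph{Let $e$ and $e'$ be distinct long edges that start in $Z$. Let $y\in e$ and $y'\in e'$ be at the same distance $t\le L_j/3$ from their starting points. If $d(f(y),f(y'))\le D$, then $t$ is bounded in terms of $D$.}

Suppose first that $e'=ge$ as oriented edges. Then $g$ is a nontrivial element of the stabilizer of $Z$, and it moves $f(y)$ at most $D$. Lemma \ref{bounded}(2) and (i) bound $t$.

Otherwise, subdivide $e$ at $y$, slide the starting point of $e'$ through $Z$ and along $e$ to $y$, and straighten, all equivariantly. This also makes sense when $e'$ is a translate of the reverse of $e$, because $t\le L_j/3$. After deleting ordinary vertices of valence one, we obtain a competitor whose total span is smaller by at least $t-D$. So $t\le D+1$, which proves (ii).

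Now consider a geodesic of length at most $L_j/3$ in the piece. It meets at most one cluster $Z$. So it consists of a segment $[a,z]$ of a long edge, a geodesic $[z,z']$ in $Z$, and a segment $[z',b]$ of a different long edge, where some of these parts may be absent.

The segment $[f(z),f(z')]$ lies a bounded distance from $f(Z)$. By (i), the Gromov products $(f(a)|f(z'))_{f(z)}$ and $(f(b)|f(z))_{f(z')}$ are therefore bounded. If $d(f(z),f(z'))$ exceeds a suitable constant, it follows that
$$d(f(a),f(b))\ge d(a,z)+d(f(z),f(z'))+d(z',b)-K_1$$
with $K_1$ bounded. If it does not, then (ii) bounds the time for which the two outer segments fellow travel, and the same inequality holds with a larger $K_1$.

Thus geodesics of the piece map to uniform quasi-geodesics on scale $L_j/3$. For large $j$ they map to uniform quasi-geodesics globally, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
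Let $w$ be separable and non-toral. By (S1), $\rho(w)$ is loxodromic; let $\beta$ be its oriented axis. Call a marked net \emph{tight} if the following holds for the cuts $\dots,p_i,p_{i+1},\dots$ met in order by $\alpha_w$. There are points $q_i\in\beta$ with $d(f(p_i),q_i)\le1$, in increasing order along $\beta$, and with $d(q_i,q_{i+1})\ge1$.

Tight nets exist. Write $\Gamma=A*B$ with $w\in A$ and $B\neq 1$, join nets for $A$ and $B$ by an edge, and put the cut on that edge; then $\alpha_w$ meets no cut. Any competitor of a tight net is tight.

Choose a tight net $Y$ with $|Y|$ within $1$ of the infimum over all tight nets. It is efficient. Erasing an unmarked ordinary vertex of valence two and straightening does not increase $|Y|$, so we may assume that there is no such vertex. An Euler characteristic count then shows that $Y$ has at most $2k+3m-2\le3n-2$ orbits of edges.

By Lemma \ref{pieces}, $f(\alpha_w)$ is a $K'$-quasi-geodesic, with $K'$ independent of $w$. This is immediate if $\alpha_w$ meets no cut. Otherwise the part of $\alpha_w$ between $p_i$ and $p_{i+1}$ maps to a uniform quasi-geodesic. That quasi-geodesic stays close to $[q_i,q_{i+1}]$, and its length in $Y$ is at most a constant times $d(q_i,q_{i+1})$. These segments of $\beta$ occur in order, which gives the claim. In particular, $f(\alpha_w)$ stays a bounded distance from $\beta$.

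We claim that there is an $L$, independent of $w$, such that if $Y$ has an edge $e$ of length at least $L$, then $f$ is a quasi-isometric embedding of all of $Y$. Mark $Y$ instead at the orbit of the midpoint of $e$, keeping the old cuts as ordinary vertices.

Each translate of $e$ contained in $\alpha_w$ maps to a geodesic segment of length at least $L$ that stays a bounded distance from $\beta$. For large $L$, its midpoint is within $1$ of $\beta$. Successive midpoints are at least $L$ apart along the $K'$-quasi-geodesic $f(\alpha_w)$. So for large $L$ their projections to $\beta$ are in increasing order and at least $1$ apart.

The new marked net is therefore tight. It has the same total span, so it too is efficient, and Lemma \ref{pieces} applies to both markings. Every new cut is at least $L/2$ from every old cut. Hence each geodesic of $Y$ of length less than $L/2$ lies in a piece for one of the two markings. For large $L$, the local-to-global principle proves the claim.

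If such an edge occurs for some $w$, then $\rho$ is separable-stable, with $Y$ as the net. Otherwise, for every $w$ we have a net with all edges shorter than $L$ in which $f(\alpha_w)$ is a $K'$-quasi-geodesic. By Lemma \ref{bounded}(1), these nets are uniformly equivalent to $Y_0$. The equivalence carries the axis of $w$ in $Y_0$ to within a bounded distance of $\alpha_w$, by the Morse lemma. So the axes in $Y_0$ map to uniform quasi-geodesics.
\end{proof}

\subsection{Large manifolds}

\begin{proposition}\label{equal}
A representation lies in $\B(M)$ if and only if it is separable-stable. In that case it satisfies (S1).
\end{proposition}

\begin{proof}
It remains to derive (S1) and (S2) from (B1) and (B2).

By Lemma \ref{criterion} and malnormality, $\rho$ is regular on each non-abelian proper factor. It is regular on cyclic factors by (B1). A factor $\Z^2$ occurs only when $n\ge3$, and then it lies in a non-abelian proper factor, so $\rho$ is regular on it too. When $n\ge3$, these non-abelian factors also show that $\rho(\Gamma)$ has no fixed point.

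If $\Gamma=F_2$ and $\rho(\Gamma)$ fixes a point of $\partial\H^3$, then $\ell_\rho=|\lambda|$ for a homomorphism $\lambda\colon F_2\to\mathbb{R}$. Every primitive vector of $\Z^2$ is the homology class of a primitive element. Either $\lambda$ vanishes on a primitive vector, or $|\lambda|\le1$ on infinitely many, by Dirichlet's theorem. This contradicts (B1) or (B2), and (S1) follows.

Now let $\Sigma$ be an adapted tuple such that $\rho(\Sigma)$ moves a point at most $R$. By \eqref{star} and (B2), its entries and their pairwise products are trivial, toral, or lie in finitely many conjugacy classes. So they have bounded $\ell_{\rho_0}$. If $\Sigma$ generates a non-abelian group, (H4) and Lemma \ref{tuples}, applied to $\rho_0(\Gamma)$, leave finitely many conjugacy classes for $\Sigma$. If it generates a cyclic group, (B2) does so. If it generates $\Z^2$, it is conjugate to some $S_i$. This proves (S2).
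\end{proof}

\begin{proof}[Proof of Proposition \ref{domain} for large $M$]
Invariance is clear from the definition. Let $[\rho]\in\B(M)$, let $(Y,f)$ be a net for $\Gamma$, and let $\rho_j\to\rho$ in $\Hom_T(\Gamma)$.

Define $\rho_j$-equivariant maps $f_j\colon Y\to\H^3$ as follows. On $C_{G_i}$ use the maps given by (H2). On one ordinary vertex from each orbit use $f$. Send the edges to geodesic segments. The maps $f_j$ are uniformly Lipschitz and converge to $f$ on compact sets.

Fix $L$. A geodesic of length at most $L$ in $Y$ either lies in a single core, where $f_j$ is $K_j$-bi-Lipschitz with $K_j\to1$, or has a translate in a fixed compact set. So for large $j$,
$$|d(f_j(a),f_j(b))-d(f(a),f(b))|\le1\qquad\text{whenever }d_Y(a,b)\le L .$$
Take $L$ large compared with the stability constant of $\rho$, which exists by Proposition \ref{equal}. By the local-to-global principle, the paths $f_j(\alpha_w)$ are then uniform quasi-geodesics. Since $f$ is $1$-Lipschitz, there is a $c>0$ such that, for large $j$,
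\begin{equation}\label{compare}
\ell_{\rho_j}(w)\ge c\,\ell_\rho(w)\qquad\text{for all non-toral separable }w .
\end{equation}
Also $\rho_j$ is regular on each $G_i$. So $\rho_j$ satisfies (B1) and (B2), and $\B(M)$ is open.

If the action is not properly discontinuous, there are $\rho_j\to\rho$ as above and automorphisms $\phi_j$, distinct in $\out(\Gamma)$, such that $[\rho_j\circ\phi_j]$ converges. Fix an adapted tuple $\Sigma$ for $\Gamma$. Let $u$ be an entry of $\Sigma$ or a product of two entries. Then $\ell_{\rho_j}(\phi_j(u))$ is bounded.

By \eqref{star}, \eqref{compare} and (B2), the elements $\phi_j(u)$ are trivial, toral, or lie in finitely many conjugacy classes. So $\ell_{\rho_0}(\phi_j(u))$ is bounded. By (H4) and Lemma \ref{tuples}, the tuples $\phi_j(\Sigma)$ fall into finitely many conjugacy classes, a contradiction.
\end{proof}

\subsection{Small manifolds}\label{smallcase}

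\begin{proof}[Proof of Proposition \ref{domain} for small $M$]
The automorphism group of $\Gamma$ is generated by automorphisms and permutations of the Grushko terms, partial conjugations, and transvections \cite{fr}. Each of these preserves the unordered pair $\{G_1,G_2\}$ up to conjugation. So $\B(M)$ is invariant.

Let $[\rho]\in\B(M)$ and $\rho_j\to\rho$. Let $h_{i,j}$ be the maps given by (H2) for $G_i$. They are uniformly bi-Lipschitz and converge to the identity, so they and their inverses converge uniformly on $\H^3\cup\partial\H^3$. The two limit sets therefore remain disjoint, and $\B(M)$ is open.

Suppose that $[\rho_j\circ\phi_j]$ converges, where $\phi_j$ is normalized to preserve $\{G_1,G_2\}$. Take a finite generating set $\Sigma$ of $\Gamma$ consisting of nontrivial generators of $G_1$ and $G_2$, together with $x$ if $\Gamma=G_1*\langle x\rangle$. By (H4) there are points $y_j$ moved a bounded distance by $\rho_j(\phi_j(\Sigma))$.

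By \eqref{thin}, the point $h_{i,j}^{-1}(y_j)$ is a bounded distance from $C_{G_i}$, for $i=1,2$. An accumulation point of $(y_j)$ in $\partial\H^3$ would thus lie in both limit sets. So $(y_j)$ is bounded.

It follows that only finitely many elements $g\in G_1\cup G_2$ can have $\rho_j(g)$ move $y_j$ a bounded distance, since $h_{i,j}$ conjugates $\rho_j|_{G_i}$ to the fixed discrete faithful representation $\rho|_{G_i}$. Hence there are finitely many possibilities for $\phi_j$ on $G_1$ and $G_2$. If $x$ is present, one of $\phi_j(x)^{\pm1}$ conjugates $G_1$ to $G_2$, so it equals $xg_j$ with $g_j\in G_1$. Then $\rho_j(g_j)$ moves $y_j$ a bounded distance, and there are finitely many possibilities for $g_j$. So only finitely many $\phi_j$ occur.
\end{proof}

\section{Points of $\B(M)$ on $\partial AH(M)$}\label{boundary}

We first identify some discrete faithful representations in $\B(M)$, and then construct one of them on $\partial AH(M)$.

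\begin{lemma}\label{kleinian}
Let $[\rho]\in AH(M)$. Then $[\rho]\in\B(M)$ in each of the following cases.
\begin{enumerate}
\item $M$ is small and $\rho$ is regular on $G_1$ and $G_2$.
\item $\rho$ is geometrically finite, and every separable element with parabolic image is toral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the two limit sets share a point. Then there are points $y_j\to\infty$ within distance $1$ of both $C_{G_1}$ and $C_{G_2}$. Each $y_j$ is moved a bounded distance by a nontrivial element of $G_1$ and by one of $G_2$. Since $G_1\cap G_2=1$, \eqref{depth} shows that $y_j$ is not deep in a horoball of either core.

So, for a fixed point $o$, the point $y_j$ is a bounded distance from $\rho(g_j)o$ and from $\rho(g_j')o$, with $g_j\in G_1$ and $g_j'\in G_2$. By discreteness, $g_j^{-1}g_j'$ is constant along a subsequence. Along it, $g_jg_l^{-1}=g_j'g_l'^{-1}$ lies in $G_1\cap G_2$ and is trivial. This contradicts $y_j\to\infty$.

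(2) There are only finitely many closed geodesics of bounded length. If $M$ is large, this gives (B2), and (B1) is our hypothesis. If $M$ is small, Lemma \ref{criterion} shows that $\rho$ is regular on each non-abelian $G_i$. It is automatically regular on a factor $\Z^2$, so (1) applies.
\end{proof}

\begin{proposition}\label{cusp}
There is a geometrically finite $[\rho]\in AH(M)$ with a non-toral parabolic element, such that no non-toral parabolic element is separable.
\end{proposition}

\begin{proof}
We begin by choosing a convenient homeomorphism type. The restriction of $\rho_0$ to $G_i$ is regular, by Lemma \ref{criterion} when $G_i$ is non-abelian. It uniformizes a compact manifold $M_i$ with incompressible boundary. Since $M$ has a boundary component that is not a torus, the conformal boundary of this restriction is nonempty; let $\Sigma_i$ be a component of it.

Join the $M_i$ to a ball along discs in the $\Sigma_i$, and attach $m$ one-handles to the ball. The result $M'$ has fundamental group $\Gamma$, and it is hyperbolizable by Klein's combination theorem. It has exactly one compressible boundary component $\Sigma$, of genus at least two.

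The ball, the one-handles and collars of the $\Sigma_i$ form a compression body $W$ with exterior boundary $\Sigma$, and
$$\pi_1(W)=\pi_1(\Sigma_1)*\cdots*\pi_1(\Sigma_k)*F_m\subset\Gamma .$$
Fill the interior boundary components of $W$ with handlebodies, obtaining a handlebody $V$ bounded by $\Sigma$. Every curve that bounds an essential disc in $M'$ lies on $\Sigma$ and bounds a disc in $V$. By Masur \cite{mas}, there is a nonempty open set $\mathcal{O}\subset PML(\Sigma)$ whose elements intersect every meridian of $V$.

Since $H_1(\Sigma)$ maps onto the free abelian group $H_1(W)$, there is a simple closed curve $d_0\subset\Sigma$ whose class in $H_1(W)$ is primitive. Separating curves are dense in $PML(\Sigma)$, so we can choose a separating curve $c\in\mathcal{O}$ that intersects $d_0$ essentially. The images of $d_0$ under powers of the Dehn twist about $c$ converge to $c$ in $PML(\Sigma)$. Let $d$ be one of these images that lies in $\mathcal{O}$. It is homologous to $d_0$, and it meets the boundary of every essential disc of $M'$.

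The element $d$ is nontrivial and not separable. To see this, suppose that $\Gamma=A*B$ is a nontrivial splitting with $d\in A$. Map $M'$ to the space obtained by joining a $K(A,1)$ to a $K(B,1)$ by an arc, so that the curve $d$ avoids the arc. By the usual surgery in the interior of $M'$ \cite[Chapters 6 and 7]{hem}, we can make the preimage of the midpoint of the arc a union of discs. They miss $d$, and one of them is essential because the splitting is nontrivial. This contradicts the choice of $d$.

The element $d$ is also not a proper power in $\Gamma$. It is conjugate in $\pi_1(W)$ to a cyclically reduced word with at least two syllables. A root of that word is spelled with the same syllables, so it lies in $\pi_1(W)$. But $d$ is primitive in $H_1(W)$.

As $d$ is not toral, $\langle d\rangle$ is a maximal abelian subgroup of $\Gamma$. So $\langle d\rangle$ and the groups of the boundary tori of $M'$ form a malnormal family. Since $M'$ is aspherical, an annular neighborhood of $d$ together with the boundary tori makes $M'$ a pared manifold.

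Thurston's hyperbolization theorem for pared manifolds \cite{kap} gives a discrete, faithful, geometrically finite $\rho$ whose parabolic elements are the toral elements and the conjugates of the nonzero powers of $d$. These powers are not separable, because factors are malnormal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Proposition \ref{domain}, $\B(M)$ is a domain of discontinuity. By (H1) and Lemma \ref{kleinian}(2), it contains the interior of $AH(M)$. It also contains the representation of Proposition \ref{cusp}, which is not regular and so lies on $\partial AH(M)$.
\end{proof}

\section{Other domains of discontinuity}\label{other}

Let $\Omega\subset\X_T(M)$ be any domain of discontinuity. We combine Lemma \ref{twist} with Harnack's inequality. The idea of studying holomorphic families in which elements do not change type goes back to Sullivan \cite{sul}; for the use of potential theory in this setting, see Deroin and Dujardin \cite{dd}.

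\begin{lemma}\label{harnack}
Let $\mathcal{S}$ be a set of separable elements. If $M$ is small, assume that they lie in a non-abelian proper factor. Suppose that $\rho_j\to\rho$ in $\Hom_T(\Gamma)$ with $[\rho]\in\Omega$, and that each $\rho_j$ satisfies (B1) and (B2) for the elements of $\mathcal{S}$. Then so does $\rho$.
\end{lemma}

\begin{proof}
Points of $\Omega$ have finite stabilizers. By Lemma \ref{twist}, no representation over $\Omega$ sends an element of $\mathcal{S}$ to an element of finite order. In particular, $\rho$ sends the toral elements of $\mathcal{S}$ to parabolics.

By resolution of singularities \cite{hir}, there is a proper surjective holomorphic map $z\mapsto\sigma_z$ from a complex manifold onto the algebraic set $\Hom_T(\Gamma)$. After passing to a subsequence, the $\rho_j$ lift to points $z_j$ that converge to a lift $z_\infty$ of $\rho$. Let $U$ be a coordinate ball around $z_\infty$ that lies over $\Omega$, and fix $j$ with $z_j\in U$.

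Let $w\in\mathcal{S}$ be non-toral. The holomorphic function $\tr^2\sigma_z(w)$ takes a value outside $[0,4]$ at $z_j$. If it took a value in $[0,4]$ somewhere in $U$, it would be nonconstant, hence open. It would then take a value $4\cos^2(\pi p/q)<4$, and $\sigma_z(w)$ would have finite order at that point. This is impossible.

So $\sigma_z(w)$ is loxodromic throughout $U$. Its translation length is the logarithm of the modulus of its expanding multiplier, so it is a positive harmonic function on $U$. Harnack's inequality gives a constant $c>0$, independent of $w$, with $\ell_\rho(w)\ge c\,\ell_{\rho_j}(w)$. The lemma follows.
\end{proof}

\begin{lemma}\label{factor}
If $[\rho]\in\Omega$ and $\rho$ is discrete and faithful on a proper factor $A$, and if $M$ is large or $A$ is not cyclic, then $\rho$ is regular on $A$.
\end{lemma}

\begin{proof}
This is automatic for $A\cong\Z^2$. Otherwise, write $\Gamma=A*B$. By (H3), $\rho$ is a limit of representations that are regular on $A$ and equal to $\rho$ on $B$. Apply Lemma \ref{harnack} with $\mathcal{S}=A\setminus\{1\}$. If $A$ is cyclic, this shows that its generator is loxodromic. If $A$ is non-abelian, apply Lemma \ref{criterion}.
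\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b), (c) and (d)]
For (c), let $M$ be large, and take a point of $\Omega$ in the closure of $\B(M)$. By (H4) it is the character of a limit $\rho$ of representations $\rho_j$ with $[\rho_j]\in\B(M)$. Lemma \ref{harnack}, applied to the set of all separable elements, shows that $[\rho]\in\B(M)$. Since $\B(M)$ is open, this is not a boundary point.

For (b), let $[\rho]\in AH(M)\cap\Omega$. If $M$ is large, then $[\rho]$ lies in the closure of $\B(M)$ by (H3) and (a), so it lies in $\B(M)$ by (c). If $M$ is small, Lemma \ref{factor} shows that $\rho$ is regular on $G_1$ and $G_2$, and Lemma \ref{kleinian}(1) applies.

For (d), let $M$ be large, let $[\rho]\in\Omega$, and suppose that $\rho(\Gamma)$ is a non-elementary geometrically finite Kleinian group. By Lemma \ref{twist}, $\rho$ is faithful on every proper factor. By Lemma \ref{factor} it is regular on every proper factor. So (S1) holds.

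Consider the adapted tuples whose images move some point at most $R$. These images fall into finitely many conjugacy classes in $\rho(\Gamma)$. For non-elementary images this is Lemma \ref{tuples}. For cyclic factors it is the finiteness of the set of closed geodesics of bounded length. A tuple that generates $\Z^2$ is conjugate to some $S_i$.

Two adapted tuples for $\Gamma$ of the same type with conjugate images differ by an automorphism that fixes $[\rho]$. The stabilizer of $[\rho]$ in $\out(\Gamma)$ is finite, so these tuples fall into finitely many conjugacy classes in $\Gamma$. Thus (S2) holds. By Propositions \ref{key} and \ref{equal}, $[\rho]\in\B(M)$.
\end{proof}

\begin{thebibliography}{99}
{\footnotesize
\bibitem{ago} I. Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.
\bibitem{bea} A. F. Beardon, {\it The geometry of discrete groups}, Graduate Texts in Math. 91, Springer, 1983.
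\bibitem{bow} B. H. Bowditch, Markoff triples and quasifuchsian groups, Proc. London Math. Soc. {\bf 77} (1998), 697--736.
\bibitem{bf} E. Breuillard and K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, Ann. Inst. Fourier {\bf 71} (2021), 317--391.
\bibitem{cg} D. Calegari and D. Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, J. Amer. Math. Soc. {\bf 19} (2006), 385--446.
\bibitem{can} R. D. Canary, A covering theorem for hyperbolic 3-manifolds and its applications, Topology {\bf 35} (1996), 751--778.
\bibitem{survey} R. D. Canary, Dynamics on character varieties: a survey, arXiv:1306.5832.
\bibitem{cm} R. D. Canary and A. D. Magid, Dynamics on $\pslc$-character varieties: 3-manifolds with toroidal boundary components, Groups Geom. Dyn. {\bf 9} (2015), 149--185.
\bibitem{cs} R. D. Canary and P. A. Storm, Moduli spaces of hyperbolic 3-manifolds and dynamics on character varieties, Comment. Math. Helv. {\bf 88} (2013), 221--251.
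\bibitem{cms} D. Chasteen-Boyd, S. Maloni and S. Schlich, Dynamics and geometry of character varieties for surface groups, arXiv:2607.06473.
\bibitem{cdp} M. Coornaert, T. Delzant and A. Papadopoulos, {\it G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.
\bibitem{dd} B. Deroin and R. Dujardin, Random walks, Kleinian groups, and bifurcation currents, Invent. Math. {\bf 190} (2012), 57--118.
\bibitem{fr} D. I. Fouxe-Rabinovitch, \"Uber die Automorphismengruppen der freien Produkte I, II, Mat. Sbornik {\bf 8} (1940), 265--276, and {\bf 9} (1941), 183--220.
\bibitem{hem} J. Hempel, {\it 3-manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.
\bibitem{hir} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, Ann. of Math. {\bf 79} (1964), 109--326.
\bibitem{jkol} W. Jeon, I. Kim, K. Ohshika and C. Lecuire, Primitive stable representations of free Kleinian groups, Israel J. Math. {\bf 199} (2014), 841--866.
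\bibitem{kw} I. Kapovich and R. Weidmann, Freely indecomposable groups acting on hyperbolic spaces, Internat. J. Algebra Comput. {\bf 14} (2004), 115--171.
\bibitem{kap} M. Kapovich, {\it Hyperbolic manifolds and discrete groups}, Progress in Math. 183, Birkh\"auser, 2001.
\bibitem{kimlee} I. Kim and M. Lee, Separable-stable representations of a compression body, arXiv:1311.1255.
\bibitem{leexu} J. Lee and B. Xu, Bowditch's Q-conditions and Minsky's primitive stability, arXiv:1812.04237.
\bibitem{lee} M. Lee, Dynamics on the $\pslc$-character variety of a compression body, arXiv:1307.0859.
\bibitem{twisted} M. Lee, Dynamics on the $\pslc$-character variety of a twisted $I$-bundle, Groups Geom. Dyn. {\bf 9} (2015), 187--201.
\bibitem{mar} A. Marden, The geometry of finitely generated Kleinian groups, Ann. of Math. {\bf 99} (1974), 383--462.
\bibitem{mas} H. Masur, Measured foliations and handlebodies, Ergodic Theory Dynam. Systems {\bf 6} (1986), 99--116.
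\bibitem{mcm} C. T. McMullen, {\it Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Studies 142, Princeton Univ. Press, 1996.
\bibitem{min} Y. N. Minsky, On dynamics of $\out(F_n)$ on $\mathrm{PSL}_2(\mathbb{C})$ characters, Israel J. Math. {\bf 193} (2013), 47--70.
\bibitem{ns} H. Namazi and J. Souto, Non-realizability and ending laminations: proof of the density conjecture, Acta Math. {\bf 209} (2012), 323--395.
\bibitem{ohs} K. Ohshika, Realising end invariants by limits of minimally parabolic, geometrically finite groups, Geom. Topol. {\bf 15} (2011), 827--890.
\bibitem{ser} C. Series, Primitive stability and Bowditch's BQ-condition are equivalent, arXiv:1901.01396.
\bibitem{souto} J. Souto, The rank of the fundamental group of certain hyperbolic 3-manifolds fibering over the circle, Geom. Topol. Monogr. {\bf 14} (2008), 505--518.
\bibitem{sul} D. Sullivan, Quasiconformal homeomorphisms and dynamics II, Acta Math. {\bf 155} (1985), 243--260.
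\bibitem{white} M. E. White, Injectivity radius and fundamental groups of hyperbolic 3-manifolds, Comm. Anal. Geom. {\bf 10} (2002), 377--395.
}
\end{thebibliography}
\end{document}
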